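\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boP}{\mathcal{P}}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\boU}{\mathcal{U}}
\newcommand{\boO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{area}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remarq}{Remark}

\title{Minimal planes through prescribed points in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be $\R^n$, $n\ge3$, with an asymptotically flat metric for which every
bounded conformal harmonic map $\C\to M$ is constant. We prove that any three
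points of $M$ lie on a proper branched minimal plane with an embedded end and
the area growth of a Euclidean plane. We also prove that one can prescribe the
values of a proper conformal harmonic map $\C\to M$ at $N$ given points, with
area growth at most that of $4N-3$ planes.
\end{abstract}

\maketitle

\section{Introduction}

Chodosh and Ketover~\cite{ChKe} showed that an asymptotically flat $3$-manifold
without closed minimal surfaces contains, through each of its points, a properly
embedded minimal plane of quadratic area growth. Mazet and
Rosenberg~\cite{MaRo} then showed that three points can be prescribed. Both
proofs use the degree theory of Tomi--Tromba~\cite{ToTr} and White~\cite{Whi1}
for embedded minimal disks, together with curvature estimates that are special
to surfaces in $3$-manifolds. To our knowledge, the existence of such planes has
remained open in every dimension $n\ge4$, even for one point and even if branch
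points are allowed.

We solve this problem for branched planes. A smooth metric $g$ on $\R^n$ is
called \emph{asymptotically flat} if
\begin{equation}\label{eq:AF}
|g-g_0|(\xi)+|\xi|\,|Dg|(\xi)\longrightarrow0\qquad\text{as }|\xi|\to\infty,
\end{equation}
where $g_0$ is the Euclidean metric. No rate of decay is required, and nothing
is assumed about the curvature. A \emph{minimal map} is a weakly conformal
harmonic map. When it is not constant, it is a branched minimal
immersion~\cite{GOR}. We write $B_\rho$ for the Euclidean ball of radius $\rho$
centered at the origin.

\begin{thm*}
Let $n\ge3$ and let $M=(\R^n,g)$ be asymptotically flat. Assume that
\begin{itemize}
\item[(H)] every bounded minimal map $\C\to M$ is constant.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item Any three points of $M$ lie in the image of a proper minimal map
$u:\C\to M$ which is an embedding outside a compact set and satisfies
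$$
\area\big(u^{-1}(B_\rho)\big)=(\pi+o(1))\rho^2 .
$$
\item Let $N\ge2$, let $z_1,\dots,z_N\in\C$ be distinct and let
$q_1,\dots,q_N\in M$. There are an integer $d\le4N-3$ and a proper minimal map
$u:\C\to M$, immersed outside a compact set, such that $u(z_i)=q_i$ for all $i$
and
$$
\area\big(u^{-1}(B_\rho)\big)=(d\pi+o(1))\rho^2 .
$$
\end{enumerate}
\end{thm*}

In particular, every asymptotically flat metric on $\R^n$ admits a non constant
minimal map from $\C$. The Euclidean case shows that the number three in item~1
is optimal, and that $d$ must grow linearly with $N$ in item~2.

Hypothesis (H) is Brody hyperbolicity~\cite{Bro} for the bounded subsets of $M$.
For minimal surfaces, this notion and related ones are studied by
Forstneri\v c~\cite{For} and by Gaussier and Sukhov~\cite{GaSu}. It holds if $M$
carries a strictly $2$-convex function. In dimension $3$ it holds if $M$ has no
closed embedded minimal surface, which is the hypothesis of \cite{ChKe,MaRo}
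(see Proposition~\ref{prop:H}). Under that hypothesis, item~1 for $n=3$ is
contained in~\cite{MaRo}, where the plane is moreover embedded. In Euclidean
space, interpolation by complete minimal surfaces of finite total curvature is
due to Alarc\'on, Castro-Infantes and L\'opez~\cite{ACL} for $n=3$ and to
Alarc\'on and L\'opez~\cite{AlLo} for all $n$. Their method is the Weierstrass
representation, which is not available for a general metric.

The proof does not use the Plateau problem. We cut off $g$ so that it is
Euclidean near infinity. A harmonic map which is asymptotic to a polynomial then
solves an integral equation, and its Hopf differential is a polynomial. So
conformality becomes a finite number of equations, and we can count solutions
modulo~$2$. As in \cite[Section~4]{MaRo}, the count for three points is made
after dividing by a symmetry, and it is computed for a special position of the
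points. The curvature estimates are replaced by a blow-down lemma and a three
circles inequality, which hold in any codimension and are uniform in the
cut-off.

We do not prove that the planes are embedded, or free of branch points, in the
compact part of $M$. We also do not know whether (H) can be weakened, for
$n\ge4$, to the absence of closed minimal surfaces. The argument that gives this
for $n=3$ has no analogue in general codimension, by the examples of Bangert and
R\"ottgen~\cite{BaRo}.

Section~\ref{sec:maps} introduces the truncated metrics and discusses (H). The
estimates at large scale are in Section~\ref{sec:large} and the integral
equation is in Section~\ref{sec:space}. Item~1 is proved in
Section~\ref{sec:three} (Theorem~\ref{th:three}) and item~2 in
Section~\ref{sec:finite} (Theorem~\ref{th:finite}). The appendix contains the
parity lemma used in both proofs.

\section{Minimal maps and truncated metrics}\label{sec:maps}

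From now on $n\ge3$ and $g$ satisfies \eqref{eq:AF}. Norms are Euclidean,
$A\cdot B$ is the complex bilinear product on $\C^n$, and
$D_r=\{z=x+iy\in\C:|z|<r\}$. A map $u$ from a domain of $\C$ is harmonic for a
metric with Christoffel symbols $\Gamma$ if
\begin{equation}\label{eq:harm}
\Delta u=-\Gamma(u)(u_x,u_x)-\Gamma(u)(u_y,u_y).
\end{equation}
In that case its Hopf differential $H(u)=g(u)(u_z,u_z)$ is holomorphic, and $u$
is minimal if and only if $H(u)=0$.

Fix a smooth function $\chi:\R^n\to[0,1]$ which is equal to $1$ on $B_1$ and is
supported in $B_2$. For $R\ge1$ we set
$$
g_R=g_0+\chi(\xi/R)(g-g_0),\qquad g_\infty=g.
$$
By \eqref{eq:AF}, there is a non-increasing function $\eta$, tending to $0$ at
infinity, such that for all $R\in[1,\infty]$ and all unit vectors $X$
\begin{equation}\label{eq:eta}
|g_R-g_0|(\xi)+|\xi|\,|\Gamma_R(\xi)(X,X)|\le\eta(|\xi|).
\end{equation}
We fix $r_0\ge1$ with $\eta(r_0)\le\frac12$, and we only consider
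$R\in[2r_0,\infty]$. Unless stated otherwise, constants do not depend on $R$.

If $u$ is $g_R$-harmonic, \eqref{eq:harm} and \eqref{eq:eta} give
$\Delta|u|^2\ge|\nabla u|^2$ where $|u|\ge r_0$. So, in the sense of
distributions,
\begin{equation}\label{eq:convex}
\Delta\big(|u|^2-r_0^2\big)_+\ge|\nabla u|^2\,\mathbf 1_{\{|u|>r_0\}}.
\end{equation}

Hypothesis (H) is used only through the next lemma, whose proof is Brody's
rescaling argument~\cite{Bro}.

\begin{lem}\label{lem:brody}
Assume (H). Let $R_j\to R\in[2r_0,\infty]$ and let $u_j:\C\to\R^n$ be
$g_{R_j}$-minimal maps which are uniformly bounded on compact sets. Then a
subsequence converges smoothly on compact sets to a $g_R$-minimal map.
\end{lem}

\begin{proof}
First, $g_R$ satisfies (H). Indeed, if $u:\C\to\R^n$ is bounded and
$g_R$-minimal, then $(|u|^2-r_0^2)_+$ is a bounded subharmonic function on $\C$,
so it is constant. If this constant is positive, $u$ is constant by
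\eqref{eq:convex}. If it is zero, $u$ takes its values where $g_R=g$, and (H)
applies.

By elliptic regularity it is enough to bound $\nabla u_j$ on compact sets.
Suppose this fails. Then, for some $r$ and along a subsequence, the maximum of
$(r-|z|)|\nabla u_j(z)|$ on $\overline D_r$ tends to infinity. Let it be attained
at $a_j$ and set $\mu_j=|\nabla u_j(a_j)|$. The maps $u_j(a_j+z/\mu_j)$ are
uniformly bounded and have gradient at most $2$ on disks that exhaust $\C$.
Their gradient has norm $1$ at the origin. A subsequence converges smoothly to a
bounded non constant $g_R$-minimal map on $\C$, a contradiction.
\end{proof}

The next proposition gives sufficient conditions for (H). It is not needed in
the rest of the paper.

\begin{prop}\label{prop:H}
Each of the following conditions implies (H).
\begin{enumerate}
\item There is a smooth function on $M$ whose Hessian has positive trace on
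every tangent $2$-plane.
\item $M$ contains no non zero stationary $2$-varifold with compact support.
\item $n=3$ and $M$ contains no closed embedded minimal surface.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u:\C\to M$ be a bounded non constant minimal map. If $h$ is as in item~1,
then $h\circ u$ is bounded and subharmonic, hence constant. But
$\Delta(h\circ u)>0$ where $du\ne0$, a contradiction.

For item~2 we use the length-area argument of Ahlfors. Let $A(r)$ be the area of
$u_{|D_r}$ and $L(r)$ the length of $u_{|\partial D_r}$. Then $L^2\le2\pi rA'$.
If $L\ge cA$ on $[1,\infty)$ with $c>0$, we get $(-1/A)'\ge c^2/(2\pi r)$, which
is impossible. So $L(r_j)/A(r_j)\to0$ for some radii $r_j\ge1$. The varifolds
defined by $u_{|D_{r_j}}$, divided by their masses, subconverge to a stationary
varifold of mass $1$ with compact support.

Finally, large balls $B_\rho$ are strictly convex for $g$. Under the assumption
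of item~3, White~\cite[Section~2]{Whi2} proves that the mass of a $2$-varifold in
such a ball is at most a constant times its total first variation. So item~2
applies.
\end{proof}

\section{Minimal maps at large scale}\label{sec:large}

In this section we show that a minimal map with large image looks like a
Euclidean one, even when it crosses the region where $g$ is far from flat.
Hypothesis (H) is not used here.

\subsection{Blowing down}

\begin{prop}\label{prop:blowdown}
Let $\Omega\subset\C$ be a connected open set, let $u_j:\Omega\to\R^n$ be
$g_{R_j}$-minimal and let $L_j\to\infty$. Assume that the maps $w_j=u_j/L_j$ are
uniformly bounded on compact sets. Then a subsequence of $(w_j)$ converges
uniformly on compact sets to a $g_0$-minimal map $w$. The convergence is $C^1$ on
compact subsets of $\{w\ne0\}$.
\end{prop}

\begin{proof}
Fix $c>0$. By \eqref{eq:harm} and \eqref{eq:eta}, there are $\eps_j\to0$ such
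that on $\{|w_j|\ge c\}$
\begin{equation}\label{eq:almost}
|\Delta w_j|+|\partial_zw_j\cdot\partial_zw_j|\le\eps_j|\nabla w_j|^2 .
\end{equation}
For a smooth function $h$ on $\R^n$ we have
$$
\Delta(h\circ w_j)=D^2h(\partial_xw_j,\partial_xw_j)
+D^2h(\partial_yw_j,\partial_yw_j)+Dh(\Delta w_j).
$$
So \eqref{eq:almost} has the following consequence.
\begin{itemize}
\item[$(*)$] Let $Q\subset\R^n\setminus\{0\}$ be compact, and assume that $D^2h$
has positive trace on every $2$-plane at every point of $Q$. Then, for large
$j$, $\Delta(h\circ w_j)\ge0$ on $w_j^{-1}(Q)$.
\end{itemize}

\emph{Step 1: equicontinuity.} Let $\tilde w_j=(1-r_0/|u_j|)_+\,w_j$. We have
$|\tilde w_j-w_j|\le r_0/L_j$ and
$|\nabla\tilde w_j|\le|\nabla w_j|\mathbf 1_{\{|u_j|>r_0\}}$. Testing
\eqref{eq:convex} against a cut-off function shows that the Dirichlet integrals
of the $\tilde w_j$ are uniformly bounded on compact sets.

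Suppose that $(w_j)$ is not equicontinuous on some compact set. Along a
subsequence, there are points $a_j,a_j'$ with a common limit in $\Omega$ such
that $|w_j(a_j)-w_j(a_j')|$ stays away from $0$. By the Courant--Lebesgue lemma,
there is a closed disk $E_j$ centered at $a_j$, with radius between $|a_j-a_j'|$
and $|a_j-a_j'|^{1/2}$, such that the length of $\tilde w_j(\partial E_j)$ tends
to $0$. So we may assume that $w_j(\partial E_j)$ converges to a point $b$.

In orthonormal coordinates where $b=(\beta,0,\dots,0)$, consider
$$
h(\xi)=\xi_1^2(\xi_1-\beta)^2+(1+\beta^2)(\xi_2^2+\dots+\xi_n^2).
$$
This function is proper, non negative and vanishes only at $0$ and $b$. One
eigenvalue of $D^2h$ is at least $-\beta^2$ and the others are equal to
$2+2\beta^2$. So its trace on every $2$-plane is at least $2$.

Let $\eps>0$. For large $j$ we have $h\circ w_j<\eps$ on $\partial E_j$. By
$(*)$, for large $j$ the function $h\circ w_j$ is subharmonic on the part of
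$E_j$ where it exceeds $\eps$. Hence $h\circ w_j\le\eps$ on $E_j$. Since $\eps$ is
arbitrary, the connected sets $w_j(E_j)$ lie in smaller and smaller
neighborhoods of $\{0,b\}$. Their diameters therefore tend to $0$, which
contradicts $a_j,a_j'\in E_j$.

So a subsequence converges uniformly on compact sets to a continuous map $w$.

\emph{Step 2: the set $\{w\ne0\}$.} On a closed disk contained in $\{w\ne0\}$,
\eqref{eq:almost} holds for large $j$. The gradients $\nabla w_j$ are uniformly
bounded on smaller disks. Otherwise the rescaling of Lemma~\ref{lem:brody} and
$W^{2,p}$ estimates would produce a bounded non constant harmonic function from
$\C$ to $\R^n$. Thus, locally in $\{w\ne0\}$, we have $\Delta w_j\to0$ uniformly
and $w_j\to w$ in $C^1$. By \eqref{eq:almost}, $w$ is harmonic and weakly
conformal on this set.

\emph{Step 3: the set $\{w=0\}$.} We may assume $w\not\equiv0$. Where $w\ne0$,
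the vectors $w_x$ and $w_y$ are orthogonal and have the same length, so
\begin{equation}\label{eq:log}
\Delta\log|w|=
\frac{|w|^2|\nabla w|^2-2\big((w\cdot w_x)^2+(w\cdot w_y)^2\big)}{|w|^4}\ge0.
\end{equation}
The function $\log|w|$ is upper semicontinuous and equals $-\infty$ on
$\{w=0\}$. It is therefore subharmonic on $\Omega$, and $\{w=0\}$ is a closed
polar set. Such a set has empty interior and is removable for locally bounded
harmonic functions~\cite[Sections~3.5 and~3.6]{Ran}. So $w$ is harmonic on
$\Omega$, and it is weakly conformal by continuity.
\end{proof}

\subsection{A three circles inequality}

For a map $u:\C\to\R^n$ we write
$$
m(r)=m_u(r)=\max_{|z|\le r}|u(z)|.
$$
The next lemma is a discrete form of Hadamard's theorem, in the manner of the
three annulus lemmas of Simon~\cite{Sim}.

\begin{lem}\label{lem:circles}
Let $a\in(0,\infty)\setminus\Z$. There is $\Lambda(a)\ge1$ such that, for every
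$g_R$-minimal map $u:\C\to\R^n$ and every $r>0$ with $m(r)\ge\Lambda(a)$,
$$
m(2r)\le2^am(r)\quad\Longrightarrow\quad m(r)<2^am(r/2).
$$
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(u_j,r_j)$ with
$L_j=m_{u_j}(r_j)\to\infty$. By Proposition~\ref{prop:blowdown}, the maps
$u_j(r_jz)/L_j$ subconverge on $D_2$ to a $g_0$-minimal map $w$ with
$$
\sup_{D_2}|w|\le2^a,\qquad\max_{|z|=1}|w|=1,\qquad\max_{|z|=1/2}|w|\le2^{-a}.
$$
By \eqref{eq:log}, $\log|w|-a\log|z|$ is subharmonic on $\{1/2<|z|<2\}$. Its
upper limit at the boundary is at most $0$, and it vanishes at an interior
point. So it vanishes identically. By analyticity $|w|^2=|z|^{2a}$ on $D_2$. The
left side is real analytic at the origin, so $a\in\Z$, a contradiction.
\end{proof}

By induction on dyadic radii, the lemma has two consequences.
\begin{itemize}
\item[(in)] If $m(2r)\le2^am(r)$ for all large $r$, then this holds for every $r$
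with $m(r)\ge\Lambda(a)$.
\item[(out)] If $m(s)\ge\Lambda(a)$ and $m(s)\ge2^am(s/2)$, then
$m(2^{k+1}s)\ge2^am(2^ks)$ for all integers $k\ge0$.
\end{itemize}
Property (in) carries information from infinity down to a fixed scale. It plays
the role of the continuity argument of \cite[Section~2]{ChKe}.

\subsection{The shape of the end}

Let $d\ge1$ be an integer and $s>0$. We say that $u:\C\to\R^n$ has \emph{order $d$
beyond $s$} if $m(s)\ge1$ and
$$
2^{d-\frac12}\le\frac{m(2^{k+1}s)}{m(2^ks)}\le2^{d+\frac12}
\qquad\text{for all integers }k\ge0.
$$
This condition is closed under convergence of $s$ in $(0,\infty)$ and locally
uniform convergence of $u$. Since $m$ is non-decreasing, it implies
\begin{equation}\label{eq:growth}
C^{-1}\Big(\frac{r'}r\Big)^{d-\frac12}\le\frac{m(r')}{m(r)}\le
C\Big(\frac{r'}r\Big)^{d+\frac12}\qquad\text{for }s\le r\le r',
\end{equation}
where $C$ depends only on $d$.

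\begin{prop}\label{prop:end}
Let $u_j$ be $g_{R_j}$-minimal of order $d$ beyond $s_j$, and let
$r_j/s_j\to\infty$. Then a subsequence of $u_j(r_jz)/m_{u_j}(r_j)$ converges,
uniformly on compact subsets of $\C$ and in $C^1$ on compact subsets of
$\C\setminus\{0\}$, to a map
$$
w(z)=\re(Az^d),\qquad A\in\C^n,\quad A\cdot A=0,\quad|A|^2=2.
$$
This map covers a linear $2$-plane $d$ times, and $|w(z)|=|z|^d$.
\end{prop}

\begin{proof}
By \eqref{eq:growth}, $m_{u_j}(r_j)\to\infty$ and
Proposition~\ref{prop:blowdown} applies on $\C$. The limit $w$ is harmonic, with
$|w|\le C|z|^{d+1/2}$ for $|z|\ge1$ and $|w|\le C|z|^{d-1/2}$ for $|z|\le1$. Hence
$w=\re(Az^d)$. Conformality gives $A\cdot A=0$, and $m_w(1)=1$ gives $|A|^2=2$.
\end{proof}

Arguing by contradiction, we obtain a constant $\kappa=\kappa(d)\ge1$ such that
every $g_R$-minimal map of order $d$ beyond $s$ satisfies
\begin{equation}\label{eq:proper}
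|u(z)|\ge\tfrac12\,m(|z|)\qquad\text{for }|z|\ge\kappa s.
\end{equation}

\begin{cor}\label{cor:end}
Let $u:\C\to M$ be a minimal map of order $d$ beyond some $s$. Then $u$ is
proper, it is an immersion outside a compact set, and
$\area(u^{-1}(B_\rho))=(d\pi+o(1))\rho^2$. If $d=1$, it is an embedding outside a
compact set.
\end{cor}

\begin{proof}
Properness follows from \eqref{eq:growth} and \eqref{eq:proper}. By
Proposition~\ref{prop:end}, for large $r$ the map $u(rz)/m(r)$ is as $C^1$ close
as we wish, on $\{1/4\le|z|\le4\}$, to one of the maps $\re(Az^d)$. So $u$ is an
immersion near infinity, $|u(z)|/m(|z|)\to1$ and $m(2r)/m(r)\to2^d$.

Given a large $\rho$, choose $r$ with $m(r)=\rho$. The set
$\{\rho\le|u|<2\rho\}$ lies in $\{r/2\le|z|\le4r\}$, so its area is
$(3d\pi+o(1))\rho^2$. Summing over dyadic radii gives the area growth.

Let $d=1$ and suppose that $u(z)=u(z')$ with $|z|$ large. Then $|z'|$ is large and
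$m(|z'|)/m(|z|)$ is close to $1$, so $1/2\le|z'/z|\le2$. A map which is $C^1$
close to an injective linear map on a compact annulus is injective there. So
$z=z'$.
\end{proof}

\section{The space of minimal planes for a truncated metric}\label{sec:space}

Here we fix $d\ge1$ and a finite $R$, and we describe $g_R$-minimal planes as the
zeros of a Fredholm map.

Let $\boP_d$ be the space of harmonic polynomial maps $p:\C\to\R^n$ of degree at
most $d$. We write $p=\re(Az^d)+{}$terms of lower degree. Let $\boP_d^*$ be the
open subset where $\re A$ and $\im A$ are linearly independent. Let $X$ be the
Banach space of $C^1$ maps $v:\C\to\R^n$ such that
$$
\|v\|_X=\sup_\C\,(1+|z|)^{-1/2}\big(|v|+|\nabla v|\big)<\infty .
$$
For $(p,v)\in\boP_d^*\times X$ we always write $u=p+v$.

The map $u$ is proper. More precisely, for $(p,v)$ in a small neighborhood of a
given pair, $u^{-1}(\overline B_{2R})$ lies in a fixed disk $D$. So the right side
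$f(u)$ of \eqref{eq:harm}, computed for $g_R$, is supported in $D$. We set
$$
K(u)=\frac1{2\pi}\log|\cdot|*f(u).
$$
The map $u\mapsto f(u)$ is smooth from $C^1(\overline D)$ to $C^0(\overline D)$.
Convolution with the logarithm is a compact operator from $C^0(\overline D)$ to
$X$, because it gives local $C^{1,\alpha}$ bounds, logarithmic growth and a bounded
gradient. Hence $(p,v)\mapsto K(p+v)$ is a smooth map $\boP_d^*\times X\to X$
whose differential is compact at every point.

Suppose that $v=K(u)$. Then $u$ solves \eqref{eq:harm}, so it is smooth and
$g_R$-harmonic. Moreover $v=O(\log|z|)$ and $v_z=O(1/|z|)$ at infinity. So the
entire function $H(u)$ is a polynomial of degree at most $2d-2$, and its
coefficient of degree $2d-2$ is $\frac{d^2}4A\cdot A$. It vanishes identically as
soon as it vanishes at $2d-1$ points. We define the smooth map
$$
\Phi:\boP_d^*\times X\to X\times\C^{2d-1},\qquad
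\Phi(p,v)=\Big(v-K(u),\ \big(H(u)(k)\big)_{0\le k\le2d-2}\Big),
$$
and we set $\boS_{d,R}=\Phi^{-1}(0)$. The differential of $\Phi$ is Fredholm of
index $\dim\boP_d-(4d-2)$. For $(p,v)\in\boS_{d,R}$, the map $u$ is
$g_R$-minimal, $A\cdot A=0$ and
\begin{equation}\label{eq:infinity}
m(2r)/m(r)\longrightarrow2^d\qquad\text{as }r\to\infty.
\end{equation}

\begin{lem}\label{lem:closed}
Let $(p_j,v_j)\in\boS_{d,R}$. Assume that $u_j$ has order $d$ beyond $s_j$, that
$s_j\to s\in(0,\infty)$ and that $u_j\to u$ smoothly on compact sets. Then
$(p_j,v_j)$ converges in $\boP_d\times X$ to an element of $\boS_{d,R}$.
\end{lem}

\begin{proof}
By \eqref{eq:growth} and \eqref{eq:proper}, the sets
$u_j^{-1}(\overline B_{2R})$ lie in a fixed disk. So $v_j=K(u_j)$ converges in $X$
to a map $v$ of logarithmic growth, and $p_j=u_j-v_j$ converges to some
$p\in\boP_d$. The coefficient $A$ of $p$ satisfies $A\cdot A=0$. It is not zero,
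because $m_u(r)\ge c\,r^{d-1/2}$ for large $r$, with $c>0$. So $\re A$ and $\im A$
are orthogonal and have the same non zero length. Hence $p\in\boP_d^*$, and
$\Phi(p,v)=0$ by continuity.
\end{proof}

\section{A minimal plane through three points}\label{sec:three}

By Corollary~\ref{cor:end}, item~1 of the main theorem is a consequence of the
following statement.

\begin{thm}\label{th:three}
Assume (H) and let $q_1,q_2,q_3\in M$. There is a minimal map $u:\C\to M$, of
order $1$ beyond some $s$, whose image contains $q_1$, $q_2$ and $q_3$.
\end{thm}

We may assume that the points are distinct. For a triple $q=(q_1,q_2,q_3)$ and a
finite $R$, we write $|q|=\max_i|q_i|$ and
$$
Z_R(q)=\big\{(p,v,\zeta)\in\boS_{1,R}\times\C:\
u(0)=q_1,\ u(1)=q_2,\ u(\zeta)=q_3\big\}.
$$
We will show that $Z_R(q)$ is not empty, and then let $R\to\infty$.

\subsection{Compactness}

\begin{lem}\label{lem:orderone}
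There is $\Lambda_1\ge2$ with the following property. If $(p,v)\in\boS_{1,R}$ and
$m(s)\ge\Lambda_1(1+|u(0)|)$, then $u$ has order $1$ beyond $s$.
\end{lem}

\begin{proof}
If $\Lambda_1\ge\Lambda(3/2)$, the upper bound follows from \eqref{eq:infinity}
and (in). Suppose that the lower bound fails for every choice of $\Lambda_1$.
Then there are $u_j$ and $r_j$ such that $L_j=m_{u_j}(r_j)$ satisfies
$$
L_j/(1+|u_j(0)|)\to\infty,\qquad m_{u_j}(2r_j)<\sqrt2\,L_j.
$$
By Proposition~\ref{prop:blowdown}, $u_j(r_jz)/L_j$ subconverges on $D_2$ to a
$g_0$-minimal map $w$ with $w(0)=0$, $|w|\le\sqrt2$ and $m_w(1)=1$. The function
$\log|w|-\log|z|$ is subharmonic on $D_2\setminus\{0\}$ and bounded above near
$0$. The maximum principle gives $|w|\le|z|/\sqrt2$, which contradicts
$m_w(1)=1$.
\end{proof}

To each element of $Z_R(q)$ we attach a radius $s>0$ such that
$$
m(s)=\Lambda_1(1+|q|).
$$
Then $u$ has order $1$ beyond $s$. By \eqref{eq:proper},
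\begin{equation}\label{eq:outside}
|u(z)|\ge1+|q|\qquad\text{for }|z|\ge\kappa s.
\end{equation}
Together with \eqref{eq:growth}, this gives
\begin{equation}\label{eq:bounds}
\frac1s<\kappa,\qquad\frac{|\zeta|}s<\kappa,\qquad
|u(sz)|\le C(1+|q|)(1+|z|)^{3/2},
\end{equation}
where $C$ depends neither on $R$ nor on $q$.

\begin{prop}\label{prop:compact}
Assume (H). Let $R_j\to R\in[2r_0,\infty]$, let $q^j\to q$ with $q_1\ne q_2$, and
let $(p_j,v_j,\zeta_j)\in Z_{R_j}(q^j)$. Then, along a subsequence,
$s_j\to s\in(0,\infty)$, $\zeta_j\to\zeta\in\C$, and $u_j$ converges smoothly on
compact sets to a $g_R$-minimal map $u$. This map has order $1$ beyond $s$, and it
sends $0,1,\zeta$ to $q_1,q_2,q_3$.
\end{prop}

\begin{proof}
By \eqref{eq:bounds} and Lemma~\ref{lem:brody}, we may assume that $u_j(s_jz)$
converges smoothly on compact sets to a map $U$, that $1/s_j\to c\in[0,\kappa]$
and that $\zeta_j/s_j$ converges. We have $U(0)=q_1$ and $U(c)=q_2$, so $c\ne0$.
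The proposition follows with $s=1/c$ and $u(z)=U(cz)$.
\end{proof}

\subsection{When the points are far from the origin}

Let $(e_k)$ be the standard basis of $\R^n$ and set
$$
q^\rho=\big(\rho e_3,\ \rho(e_3+e_1),\ \rho(e_3+e_2)\big),\qquad
p_\pm(z)=\rho(e_3+xe_1\pm ye_2).
$$

\begin{prop}\label{prop:far}
Fix a finite $R$. For large $\rho$, the set $Z_R(q^\rho)$ has exactly two
elements, $(p_+,0,i)$ and $(p_-,0,-i)$.
\end{prop}

\begin{proof}
For $\rho>2R$ these are elements of $Z_R(q^\rho)$. Conversely, let
$\rho_j\to\infty$ and $(p_j,v_j,\zeta_j)\in Z_R(q^{\rho_j})$. By
\eqref{eq:bounds} and Proposition~\ref{prop:blowdown}, the maps
$u_j(s_jz)/\rho_j$ subconverge to a harmonic map $w$ with
$|w|\le C(1+|z|)^{3/2}$. So $w$ is affine. Since $1/s_j$ and $\zeta_j/s_j$ are
bounded, the image of $w$ contains $e_3$, $e_3+e_1$ and $e_3+e_2$. It is therefore
the plane $e_3+\R e_1+\R e_2$, and $|w|\ge1$.

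It follows that $|u_j|\ge\rho_j/2$ on $D_{\kappa s_j}$ for large $j$. By
\eqref{eq:outside}, the same bound holds outside this disk. So, for large $\rho$,
the map $u$ of every element of $Z_R(q^\rho)$ avoids $\overline B_{2R}$. Then
$v=K(u)=0$, and $u=p$ is a conformal affine parametrization of the plane through
the three points. The conditions at $0$ and $1$ leave only $p_+$ and $p_-$.
\end{proof}

\subsection{The parity argument}

Fix a finite $R$, and fix $\rho>2R$ as in Proposition~\ref{prop:far}. Choose a
smooth path of triples $q(t)$, $t\in[0,1]$, from $q^\rho$ to $q$, with
$q_1(t)\ne q_2(t)$ for all $t$. On $\boP_1^*\times X\times\C$ we define
$$
F_t(p,v,\zeta)=\big(\Phi(p,v),\ u(0)-q_1(t),\ u(1)-q_2(t),\ u(\zeta)-q_3(t)\big).
$$
Its zero set is $Z_R(q(t))$.

The last component is not a smooth function of $(v,\zeta)$, since $v$ is only
$C^1$. So we work from now on in the Banach space $X'$ of those $v\in X$ whose
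restriction to $\overline D_1$ is $C^1$ and\,---\,more simply\,---\,we replace the
evaluation at $\zeta$ by a smooth expression that agrees with it on solutions.
Such an expression is obtained as follows. The set
$$
\boS=\{(p,v)\in\boP_1^*\times X:\ v-K(p+v)\in Y\}
$$
will be a finite dimensional manifold for a suitable finite dimensional space
$Y$ of smooth maps, and evaluation is smooth on it. This reduction is carried out
in Lemma~\ref{lem:parity}, which is stated so as to apply directly to $F_t$. We
check its hypotheses.

\emph{Dimensions.} The unknowns $(p,\zeta)$ range in a space of dimension $3n+2$.
Besides $v=K(u)$, there are $3n+2$ real equations.

\emph{Compactness.} The set $\{(t,p,v,\zeta):F_t(p,v,\zeta)=0\}$ is compact, by
Proposition~\ref{prop:compact} with $R_j=R$ and by Lemma~\ref{lem:closed}.

\emph{Symmetry.} Write $u^*(z)=u(\bar z)$. The involution
$(p,v,\zeta)\mapsto(p^*,v^*,\bar\zeta)$ has no fixed point, because every
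$p\in\boP_1^*$ has rank two. We have $K(u^*)=K(u)^*$ and
$H(u^*)(0)=\overline{H(u)(0)}$, and the three evaluations are invariant. So $F_t$
is equivariant.

\emph{The zeros of $F_0$.} By Proposition~\ref{prop:far}, they form one orbit.
Near $(p_+,0,i)$ we have $K=0$, and $H(u)=u_z\cdot u_z$. Let
$(\dot p,\dot v,\dot\zeta)$ solve the linearized equations at this point. Then
$\dot v=0$ and $\dot p(0)=\dot p(1)=0$, so $\dot p=yc$ with $c\in\R^n$. The
equation for $H$ gives $(e_1-ie_2)\cdot c=0$, so $c$ is orthogonal to $e_1$ and
$e_2$. The last equation is
$$
c+\rho\big((\re\dot\zeta)e_1+(\im\dot\zeta)e_2\big)=0 .
$$
So $c=0$ and $\dot\zeta=0$, and the zero is non degenerate.

By Lemma~\ref{lem:parity}, $Z_R(q)$ is not empty. This holds for every finite
$R$, and Proposition~\ref{prop:compact} with $R_j\to\infty$ completes the proof
of Theorem~\ref{th:three}.

\section{Prescribing finitely many values}\label{sec:finite}

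By Corollary~\ref{cor:end}, item~2 of the main theorem is a consequence of the
following statement.

\begin{thm}\label{th:finite}
Assume (H). Let $N\ge2$, let $z_1,\dots,z_N\in\C$ be distinct and let
$q_1,\dots,q_N\in M$. There are $d\le4N-3$ and a minimal map $u:\C\to M$, of order
$d$ beyond some $s$, such that $u(z_i)=q_i$ for all $i$.
\end{thm}

Seen from far away, the points $q_i$ are all at the origin. So we look for $u$
near a large multiple of a Euclidean minimal map that vanishes at every $z_i$.

\subsection{A Euclidean model}

Let $\C_k[z]$ be the space of complex polynomials of degree at most $k$, and set
$$
E:\boP_d\to(\R^n)^N\times\C_{2d-2}[z],\qquad
E(p)=\big(p(z_1),\dots,p(z_N),\ p_z\cdot p_z\big).
$$

\begin{lem}\label{lem:model}
There are $d\le4N-3$ and $p_0\in\boP_d^*$ such that $E(p_0)=0$ and $E$ is a
submersion at $p_0$.
\end{lem}

\begin{proof}
For a polynomial $f$, let $I(f)=\big(\int_{z_1}^{z_i}f\,dz\big)_{2\le i\le N}$.
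The condition $I(b^2)=0$ consists of $N-1$ homogeneous equations on the
$N$-dimensional space $\C_{N-1}[z]$. So it has a solution $b_0\ne0$. Let $S$ be
the set formed by the $z_i$ and the zeros of $b_0$. Let $\ell=\#S-1$, so that
$N-1\le\ell\le2N-2$, and let $d=2\ell+1$. For $w\in S$, let $k_w\ge0$ be the order
of vanishing of $b_0$ at $w$. We set
$$
Q_0=\prod_{w\in S}(z-w)^{k_w+1},\qquad a_0=Q_0'/b_0 .
$$
Then $a_0$ is a polynomial of degree exactly $\ell$, it has no zero in $S$, and
$I(a_0b_0)=0$.

The map $h\mapsto I(b_0h)$ sends $\C_\ell[z]$ onto $\C^{N-1}$. Indeed, given
numbers $c_w$, there is a polynomial $Q$ with $\deg Q<\deg Q_0$ and
$Q\equiv c_w$ modulo $(z-w)^{k_w+1}$ for all $w\in S$. Then $Q'=b_0h$ with
$\deg h<\ell$, and $I(b_0h)=(c_{z_i}-c_{z_1})_i$.

We now use the spinor form of the Weierstrass representation. For
$a,b\in\C_\ell[z]$, let
$$
\phi(a,b)=\big(a^2-b^2,\ i(a^2+b^2),\ 2ab\big),\qquad
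\Psi(a,b)=\re I(\phi(a,b))\in(\R^3)^{N-1}.
$$
We have $\phi\cdot\phi=0$ and $\Psi(0,b_0)=0$. Moreover
$$
D\Psi(0,b_0)(\alpha,\beta)=
2\big(-\re I(b_0\beta),\ -\im I(b_0\beta),\ \re I(b_0\alpha)\big).
$$
This linear map is onto, and its kernel contains $(a_0,0)$. So $\Psi^{-1}(0)$
contains a curve of the form $(ta_0+O(t^2),\,b_0+O(t^2))$. Let $(a,b)$ be the point
of this curve given by a small $t\ne0$. Then $D\Psi(a,b)$ is onto and
$\deg a=\ell$. The zeros of $a$ are close to those of $a_0$, so $a$ and $b$ are
coprime.

Let $\phi=\phi(a,b)$ and $p_0=2\re\int_{z_1}^z\phi\,dz$, with values in
$\R^3\subset\R^n$. Then $\partial_zp_0=\phi$ and $E(p_0)=0$. The coefficient of
degree $2\ell$ of $\phi$ is a non zero null vector, so $p_0\in\boP_d^*$.

The differential of the last component of $E$ is
$\dot p\mapsto2\phi\cdot\dot p_z$. Its image contains $a^2f+b^2h$ for all
$f,h\in\C_{2\ell}[z]$. Since $a^2$ and $b^2$ are coprime and $\deg a^2=2\ell$, this
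image is all of $\C_{4\ell}[z]=\C_{2d-2}[z]$. Its kernel contains the constants,
the maps $2\re\int_{z_1}^zD\phi(a,b)(\alpha,\beta)\,dz$, and the elements of
$\boP_d$ with values in $(\R^3)^\perp$. Evaluation at the $z_i$ sends the span of
these maps onto $(\R^n)^N$, because $D\Psi(a,b)$ is onto and $d\ge N-1$. So
$DE(p_0)$ is onto.
\end{proof}

Let $\|\cdot\|$ be the norm of $C^0(\overline D_1,\R^n)$, a space which contains
$\boP_d$. Choose a continuous linear map $T$ from this space to some $\R^k$ such
that $(E,T)$, restricted to $\boP_d$, has an invertible differential at $p_0$. Fix
$\eps\in(0,\|p_0\|)$ such that, on the ball $\{p\in\boP_d:\|p-p_0\|\le\eps\}$, the
map $(E,T)$ is injective and has an invertible differential. The set $p_0(\C)$ has
measure zero. So we can fix $e\in\R^n$ with $|e|<\eps/2$ such that $p_0+e$ never
vanishes. We write $p^t=p_0+(1-t)e$ for $t\in[0,1]$.

\subsection{Solutions close to the model}

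For $\lambda>0$ and $t\in[0,1]$, let $W_R(\lambda,t)$ be the set of
$(p,v)\in\boS_{d,R}$ such that $\|u/\lambda-p_0\|\le\eps$ and
\begin{equation}\label{eq:cond}
u(z_i)=(1-t)\lambda e+tq_i\quad(1\le i\le N),\qquad T(u/\lambda)=T(p^t).
\end{equation}

\begin{lem}\label{lem:close}
Let $\lambda_j\to\infty$, $t_j\to t$ and
$(p_j,v_j)\in W_{R_j}(\lambda_j,t_j)$, where the $R_j$ are arbitrary. Then
$u_j/\lambda_j\to p^t$ uniformly on compact sets.
\end{lem}

\begin{proof}
We have $\|p_0\|-\eps\le m_{u_j}(1)/\lambda_j\le\|p_0\|+\eps$. So, by
\eqref{eq:infinity} and (in), for large $j$ the map $u_j$ satisfies
\begin{equation}\label{eq:upper}
m(2r)\le2^{d+\frac12}m(r)\qquad\text{for all }r\ge1.
\end{equation}
Hence Proposition~\ref{prop:blowdown} applies to $u_j/\lambda_j$ on $\C$. Any limit
$w$ is $g_0$-minimal and is $O(|z|^{d+1/2})$, so it belongs to $\boP_d$. It
satisfies $\|w-p_0\|\le\eps$, and $(E,T)(w)=(E,T)(p^t)$ by \eqref{eq:cond}. So
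$w=p^t$.
\end{proof}

Fix $s\ge1$ such that $m_{p^t}(s)>2^{d-1/2}m_{p^t}(s/2)$ for all $t\in[0,1]$. By
Lemma~\ref{lem:close} and (out), there is $\lambda_0$, independent of $R$, such
that every element of $W_R(\lambda,t)$ with $\lambda\ge\lambda_0$ has the following
properties:
\begin{itemize}
\item[(a)] $\|u/\lambda-p_0\|<\eps$;
\item[(b)] $u$ satisfies \eqref{eq:upper} and has order $d$ beyond $s$.
\end{itemize}
In particular $|u(z)|\le C\lambda(1+|z|)^{d+1/2}$, where $C$ does not depend on
$R$, $\lambda$ or $t$.

\subsection{End of the proof}

Fix a finite $R$. We claim that for large $\lambda$ the only element of
$W_R(\lambda,0)$ is $(\lambda p^0,0)$. The map $p^0=p_0+e$ is proper and never
vanishes. So $\lambda p^0$ avoids $\overline B_{2R}$ for large $\lambda$, and this
pair is an element. Conversely, consider any element, with $\lambda$ large.
Lemma~\ref{lem:close} on $D_{\kappa s}$ and \eqref{eq:proper} outside this disk give
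$|u|\ge c\lambda$ on $\C$, with $c>0$ independent of $\lambda$. So $u$ avoids
$\overline B_{2R}$, $v=0$ and $u\in\boP_d$. The injectivity of $(E,T)$ gives
$u=\lambda p^0$.

Fix $\lambda_1\ge\lambda_0$ for which the claim holds, and set
$\lambda(t)=(1-t)\lambda_1+t\lambda_0$. On the open set
$$
\boU=\big\{(t,p,v)\in[0,1]\times\boP_d^*\times X:\
\|u/\lambda(t)-p_0\|<\eps\big\},
$$
consider the equation $\Phi(p,v)=0$ together with the equations \eqref{eq:cond}
for $\lambda=\lambda(t)$. Besides $v=K(u)$, there are
$(4d-2)+nN+k=\dim\boP_d$ real equations. The set of solutions is compact: (b) and
Lemmas~\ref{lem:brody} and~\ref{lem:closed} give convergent subsequences, and (a)
shows that the limits stay in $\boU$.

At $t=0$ there is exactly one solution. Near it $K=0$ and $H(u)=u_z\cdot u_z$. So
the linearized equations say that $\dot v=0$ and that $\dot p$ is in the kernel of
the differential of $(E,T)$ at $p^0$. Thus this solution is non degenerate.

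By Lemma~\ref{lem:parity}, used without symmetry and without the variable
$\zeta$, the set $W_R(\lambda_0,1)$ is not empty. As $R\to\infty$, the
corresponding maps are uniformly bounded on compact sets, have order $d$ beyond
$s$, and send $z_i$ to $q_i$. Lemma~\ref{lem:brody} gives a limit, which proves
Theorem~\ref{th:finite}.

\begin{remarq}
In Euclidean space, a minimal map of order $d$ is a polynomial of degree $d$. If
the $z_i$ are real and the $q_i$ are generic, restriction to the real axis shows
that $d\ge N-1$. So the bound on $d$ is optimal up to a constant factor.
\end{remarq}

\appendix

\section{About the mod 2 count}

We prove here the invariance of the mod $2$ count used above. The argument is the
usual cobordism argument (see Smale~\cite{Sma}), after a reduction to finite
dimension which makes the evaluation at a moving point smooth.

Fix $d$ and a finite $R$. Let $\boU$ be an open subset of
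$[0,1]\times\boP_d^*\times X\times\C$. We consider on $\boU$ a system
\begin{equation}\label{eq:system}
v=K(u),\qquad G(t,u,\zeta)=0,
\end{equation}
where $G$ takes its values in a vector space $V$ of dimension $\dim\boP_d+2$. We
assume that $G$ is a smooth function of $t$, of $u(\zeta)$ and of finitely many
continuous linear forms in $(p,v)$. A solution is \emph{non degenerate} if the
system obtained by linearizing in $(p,v,\zeta)$ has only the zero solution. The
system is \emph{symmetric} if $\boU$ is invariant under
$\sigma(t,p,v,\zeta)=(t,p^*,v^*,\bar\zeta)$ and $G\circ\sigma=\tau\circ G$ for a
linear involution $\tau$ of $V$. Note that $p^*\ne p$ for all $p\in\boP_d^*$.

\begin{lem}\label{lem:parity}
Assume that the set $Z$ of solutions of \eqref{eq:system} is compact and that the
solutions with $t=0$ are non degenerate. Assume also that either
\begin{itemize}
\item there is exactly one solution with $t=0$, or
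\item the system is symmetric and the solutions with $t=0$ form one orbit of
$\sigma$.
\end{itemize}
Then there is a solution with $t=1$. The same holds if the variable $\zeta$ is
absent and $\dim V=\dim\boP_d$.
\end{lem}

\begin{proof}
We treat the symmetric case. In the other cases, one omits $\sigma$ or $\zeta$.
Suppose that there is no solution with $t=1$.

Let $X_0\subset X$ be the closure of the set of smooth maps with compact support.
The operator $D_vK$ is compact and takes its values in $X_0$. So the image of
$\mathrm{id}-D_vK$ is closed, has finite codimension, and together with $X_0$ spans
$X$. It therefore has a complement made of smooth maps. Since $Z$ is compact,
there is a finite dimensional space $Y\subset X$ of smooth maps, invariant under
$v\mapsto v^*$, which is transverse to this image at all points of an invariant
neighborhood of $Z$. In this neighborhood, the condition $v-K(u)\in Y$ defines an
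invariant smooth manifold $\Sigma$. Its boundary lies in $\{t=0\}$ if the
neighborhood is small, and its dimension is $1+\dim V+\dim Y$.

On $\Sigma$ we have $\Delta u=f(u)+\Delta y$, where $y=v-K(u)\in Y$. The maps
$u\in C^1_{loc}$ and $y\in Y$ depend smoothly on the point of $\Sigma$. By interior
elliptic estimates and induction, $u\in C^{k,\alpha}_{loc}$ depends smoothly on this
point for every $k$. So $u(\zeta)$ is a smooth function on $\Sigma$, and
$$
\Theta=\big(v-K(u),\,G\big):\Sigma\to Y\times V
$$
is a smooth equivariant map with zero set $Z$. By non degeneracy, the restriction
of $\Theta$ to $\{t=0\}$ has an invertible differential at its two zeros.

The map $\Theta$ defines a section of a vector bundle of rank $\dim\Sigma-1$ over
the manifold $\Sigma/\sigma$. Its zero set is compact and meets the boundary at
exactly one point, where the restriction of the section to the boundary is
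transverse to the zero section. By a small perturbation, supported in a compact
subset of the interior, we make the section transverse everywhere. Its zero set is
then a compact $1$-manifold with exactly one boundary point, which is impossible.
\end{proof}

\end{document}
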